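\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\var{\operatorname{var}}
\newcommand\lb{\operatorname{lb}}
\newcommand\lbH{\operatorname{lb}_{\mathrm{Hong}}}
\newcommand\lbK{\operatorname{lb}_{\mathrm{Kiou}}}
\newcommand\ep{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Random polynomials: limit laws for the cost of real root isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

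\begin{abstract}
The continued fraction method and the bisection method are the two classical ways to isolate the real roots of an integer polynomial by Descartes' rule of signs. On random input, both are much faster than their worst-case bounds suggest. For the continued fraction method, the existing average-case analyses assume an unproved hypothesis on the partial quotients of algebraic numbers.

We determine the typical number of steps of both methods, unconditionally, for random polynomials of degree $n$ with centered coefficients of any bit size. The continued fraction method with Hong's root bound takes $(1+o(1))(\log n)^2/(\pi\log 2)$ steps with high probability. The bisection method builds the same tree as Sturm's method with high probability, and the size of this tree obeys a central limit theorem centered at a multiple of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

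To isolate the real roots of a polynomial is to enclose each of them in its own interval with rational endpoints. This is one of the basic tasks of computer algebra, and the standard exact algorithms for it rest on Descartes' rule of signs. Let $\var(A)$ be the number of sign changes in the coefficients of a polynomial $A$. If $P$ has degree $n$ and $M(X)=\frac{pX+q}{p'X+q'}$ maps $(0,\infty)$ onto an interval $I$, then
$$V(I):=\var\big((p'X+q')^nP(M(X))\big)$$
depends only on $P$ and $I$. It is at least the number of roots in $I$ and has the same parity. An interval with $V(I)\le1$ therefore needs no further work. The algorithms differ in how they cut the other intervals.

The \emph{continued fraction method} goes back to Vincent \cite{Vin} in 1836, and was put in the following form by Akritas \cite{Akr}; see also \cite{Sha}. A call receives a pair $(A,M)$, initially $(P,X)$. If $\var(A)\le1$, it stops. Otherwise it performs a \emph{step}:
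\begin{enumerate}
\item it computes a lower bound $\lb(A)$ for the positive roots of $A$, puts $s=\lfloor\lb(A)\rfloor$, and substitutes $X\mapsto X+s$ in $A$ and $M$;
\item it makes two new calls, obtained by substituting $X\mapsto X+1$ and $X\mapsto1/(1+X)$ and clearing denominators.
\end{enumerate}
Roots at the endpoints are tested separately. For $A=\sum\alpha_jX^j$, with the sign chosen so that $\alpha_0>0$, the bounds of Hong \cite{Hong} and Kioustelidis \cite{Kio} are
\begin{equation}\label{eq:bounds}
\lbH(A)=\frac12\min_{j:\,\alpha_j<0}\ \max_{i<j:\,\alpha_i>0}\Big(\frac{\alpha_i}{|\alpha_j|}\Big)^{\frac1{j-i}},
\qquad
\lbK(A)=\frac12\min_{j:\,\alpha_j<0}\Big(\frac{\alpha_0}{|\alpha_j|}\Big)^{\frac1j}.
\end{equation}
We have $\lbK\le\lbH$, and both are smaller than every positive root.

The \emph{bisection method} of Collins and Akritas \cite{CA} starts from $(0,1)$ and halves every interval with $V(I)\ge2$. Each halving is a step. Sturm's method does the same with the exact number of roots in place of $V(I)$.

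The first question about these algorithms is their cost in the worst case. For coefficients of bit size $\tau$, Eigenwillig, Sharma and Yap \cite{ESY} bounded the number of bisection steps by $O(n(\tau+\log n))$, which is sharp when $\tau\gg\log n$. Sharma \cite{Sha} proved polynomial bounds for the continued fraction method with Hong's bound; see also \cite{MR}.

The second question is their cost on a typical input. It is known from practice that random polynomials need very few steps \cite{AS,KRS}. For bisection, Erg\"ur, Tonelli-Cueto and Tsigaridas \cite{ETT} proved that the expected number of steps is at most a power of $\log n$, provided that $\tau$ is at least a multiple of $\log n$. For continued fractions, the expected bounds of Tsigaridas and Emiris \cite{TE} are polynomial in $n$ and $\tau$, and they assume that the partial quotients of the roots behave like those of a generic real number. We are not aware of any unconditional bound for this method on random input that improves on the worst case.

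In this paper we find the typical number of steps of both methods, including the leading constants. We consider
$$P_n(x)=\sum_{i=0}^n\xi_ix^i$$
with independent coefficients. The variables $\xi_1,\dots,\xi_{n-1}$ are copies of an integer-valued variable $\xi$, while $\xi_0$ and $\xi_n$ have the law of $\xi$ conditioned to be non-zero. The law of $\xi$ may depend on $n$. We assume the following for a constant $K$ and some $H=H(n)\ge1$.
\begin{enumerate}[label=(A\arabic*), ref=A\arabic*]
\item\label{A1} $\E\xi=0$, $|\xi|\le H$ and $\Var\xi\ge H^2/K^2$.
\item\label{A2} $\P(\xi=m)\le K/H$ for every integer $m$.
\end{enumerate}
These conditions cover
\begin{itemize}
\item random Littlewood polynomials ($\xi=\pm1$),
\item every fixed, bounded, non-constant integer law with mean zero,
\item the uniform law on $[-2^\tau,2^\tau]\cap\Z$, for an arbitrary bit size $\tau=\tau(n)$.
\end{itemize}

Let $T_n$ be the total number of steps of the continued fraction method on $P_n(x)$ and $P_n(-x)$. Our main result is a law of large numbers for $T_n$.

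\begin{theorem}\label{thm:cf}
Assume Conditions \eqref{A1} and \eqref{A2}. Let $\gamma=1/2$ if Hong's bound is used, and $\gamma=1/(2e)$ if Kioustelidis' bound is used. Then
$$\frac{T_n}{(\log n)^2}\longrightarrow\frac1{\pi\log\frac1{1-\gamma}}\qquad\text{in probability}.$$
\end{theorem}

To find all real roots, the bisection method is run on $(0,1)$ for the four polynomials
\begin{equation}\label{eq:four}
P_n(x),\qquad P_n(-x),\qquad x^nP_n(1/x),\qquad(-x)^nP_n(-1/x).
\end{equation}
Let $D_n$ be the total number of steps.

\begin{theorem}\label{thm:bis}
Assume Conditions \eqref{A1} and \eqref{A2}. With probability tending to $1$, the bisection method halves exactly the same intervals as Sturm's method. Moreover, there are absolute constants $\kappa$ and $\sigma>0$, with $1<\kappa\le1+\frac1{192\pi}$, such that
$$\frac{D_n-4\kappa\log_2n}{2\sigma\sqrt{\log_2n}}\xrightarrow{\ d\ }\mathcal N(0,1).$$
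\end{theorem}

Thus, on a typical input, no test for the number of roots could save a single bisection. The two theorems also decide which method uses fewer steps in large degree.

\begin{corollary}
The ratio $T_n/(D_n\log n)$ converges in probability to a positive constant.
\end{corollary}

\begin{remark}\label{rem:variants}
The bounds \eqref{eq:bounds} are often rounded in implementations. For any rule with $c\lbK(A)-1\le s\le\lbH(A)$, where $s\ge0$ and $c>0$ is fixed, our proof shows that $T_n$ still has order $(\log n)^2$ with high probability. For Vincent's original rule $s=0$, it shows that $T_n/n$ and $n/T_n$ are both bounded in probability.
\end{remark}

\begin{remark}
Our results are limit theorems. They do not bound expectations, so they complement the estimates of \cite{ETT}, which also allow more general coefficients. We do not treat the variant of the continued fraction method that rescales $X$ when the root bound is large \cite{AS}.
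\end{remark}

{\bf Related literature.} Emiris, Galligo and Tsigaridas \cite{EGT} studied the expected cost of Sturm's method for Gaussian ensembles. Maslova \cite{Mas} and Nguyen and Vu \cite{NV} proved central limit theorems for the number of real roots. From these two papers we take the scheme of cutting the line into dyadic scales near $\pm1$ and truncating the coefficients to make distant scales independent. The comparison with a Gaussian model, with errors that are summable over the scales, also follows \cite{NV}. We carry it out by strong approximation, as Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} did for another problem. Away from $\pm1$ we use a theorem of Michelen and Yakir \cite{MY} on double zeros. The convergence of control polygons as the degree grows is classical \cite{PK}; we need a version that remains effective close to $x=1$.

{\bf Notations.} Logarithms without a subscript are natural. We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on $K$. The letter $c$ denotes small positive constants that depend only on $K$. An event holds \emph{with high probability} if its probability tends to $1$. We write $X_n=O_\P(y_n)$ if $\lim_{C\to\infty}\limsup_n\P(|X_n|>Cy_n)=0$, and $X_n=o_\P(y_n)$ if $X_n/y_n\to0$ in probability. The degree $n$ is always large.

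\section{The Control Polygon Method}\label{sec:method}

Both algorithms look only at the Bernstein coefficients of $P_n$ on various intervals. The degree $n$ is much larger than the number of oscillations of $P_n$, and we will show that these coefficients are therefore close to values of $P_n$. This expresses each decision of the algorithms in terms of the real roots alone. The real roots, in turn, are described by a Gaussian process.

Scaling the coefficients affects neither algorithm, so we divide them by the standard deviation of $\xi$. From now on $\Var\xi=1$ and $|\xi_i|\le K$. The letter $P$ stands for any one of the four polynomials \eqref{eq:four}. Put
$$L:=\lfloor\log_2n\rfloor,\qquad\lambda(x):=\max\{1-x,1/n\}.$$

Let $W$ be a standard Brownian motion. For $\Re t>0$, define
$$G(t):=\int_0^\infty e^{-tu}\,dW(u),\qquad g_k(t):=2^{-k/2}G(2^{-k}t),\qquad f_k(t):=2^{-k/2}P(1-2^{-k}t).$$
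Each $g_k$ has the law of $G$, whose covariance is $1/(t+t')$. For a $C^1$ function $f$ on $[1,2]$, let
\begin{itemize}
\item $m(f):=\min(|f|+|f'|)$,
\item $N(f)$ be the number of zeros of $f$ in $(1,2)$,
\item $Z(f)$ be the number of open dyadic subintervals of $(1,2)$, including $(1,2)$, that contain at least two zeros of $f$.
\end{itemize}
We say that $f$ \emph{agrees} with $g$ if they have the same non-zero sign at $1$ and at $2$, and
$$N(f)=N(g),\qquad Z(f)=Z(g),\qquad m(f)\ge m(g)/2.$$

\begin{proposition}\label{prop:coupling}
One can couple the four polynomials \eqref{eq:four} with four independent copies of $G$ so that, for each of them and for $1\le k\le L$,
$$\P(f_k\text{ does not agree with }g_k)\ll2^{-ck}+2^{-c(L-k)}.$$
\end{proposition}

Write the roots of $P$ in $(1/2,1)$ as $1-1/\zeta_r$, where $\zeta_1<\dots<\zeta_N$, and set $\zeta_0:=2$. For integers $q\ge1$, let $F_q:=\big(1-\frac1q,1-\frac1{q+1}\big)$.

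\begin{proposition}\label{prop:roots}
There is a constant $C_0\ge2$ such that, with $\Pi:=(\log n)^{C_0}$, the following event $\mathcal R$ holds with high probability.
\begin{enumerate}[label=(R\arabic*), ref=R\arabic*]
\item\label{R1} $\lambda^{1/2}|P|+\lambda^{3/2}|P'|\ge1/\Pi$ and $\lambda^{5/2}|P''|\le\Pi$ on $[0,1]$.
\item\label{R2} $N\ge2$, $\ n/\Pi\le\zeta_{N-1}<\zeta_N\le\Pi n$, and $\zeta_r\le\Pi\zeta_{r-1}$ for $1\le r\le N$.
\item\label{R3} $\zeta_r-\zeta_{r-1}\ge\zeta_r/\Pi^3$ for $2\le r\le N$.
\item\label{R4} $P$ has no rational root.
\end{enumerate}
In addition, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\zeta_N/n$ and $n/\zeta_{N-1}$ are $O_\P(1)$.
\item Fix $k_0$. Let $d$ and $d'$ be the least distances between two roots in $[0,1-2^{-k_0}]$ and in $[1-2^{k_0}/n,1]$, respectively. Then $1/d$ and $1/(nd')$ are $O_\P(1)$.
\item The largest $q$, if any, for which $F_q$ contains two roots is $O_\P(1)$.
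\item $N=O_\P(\log n)$, $\ \#\{r:\zeta_r>n/(\log n)^4\}=O_\P(\log\log n)$, and
$$\sum_{r=1}^N\log\zeta_r=\Big(\frac1{4\pi}+o_\P(1)\Big)(\log n)^2.$$
\end{enumerate}
\end{proposition}

For $I=(a,a+h)\subset[0,1]$, the Bernstein coefficients $b_0,\dots,b_n$ are defined by
$$P(a+hu)=\sum_{j=0}^nb_j\binom nju^j(1-u)^{n-j}.$$
Their number of sign changes is $V(I)$. The \emph{control polygon} $\ell$ is the piecewise linear function with value $b_j$ at the node $x_j:=a+hj/n$. It equals $P$ at both ends of $I$. The next estimate is deterministic.

\begin{proposition}\label{prop:polygon}
For $r=0,1$ and all $x\in I$, other than the nodes when $r=1$,
$$|\ell^{(r)}(x)-P^{(r)}(x)|\ll\frac h{\lambda(x)\sqrt n}\,\lambda(x)^{-1/2-r}.$$
\end{proposition}

\begin{corollary}\label{cor:exact}
On $\mathcal R$, the number of roots in $I$ equals $V(I)$ for every interval $I=(a,a+h)\subset[0,1]$ with $h\le n^{1/4}\lambda(a+h)$.
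\end{corollary}

Most steps of the continued fraction method act on the polynomials
$$A_z(X):=(z+X)^nP\Big(1-\frac1{z+X}\Big),\qquad z=2,3,\dots$$
The positive roots of $A_z$ are the numbers $\zeta_r-z$ with $\zeta_r>z$. We determine how close the root bounds come to the smallest one.

\begin{proposition}\label{prop:step}
Assume $\mathcal R$. Let $z$ be an integer with $\zeta_{r-1}\le z<\zeta_r$, where $1\le r\le N$. Put $\zeta:=\zeta_r$ and $\Delta:=\zeta-z$, and suppose that $\Delta\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $z\ge\zeta_{r-1}+1$, then $\lbK(A_z)\gg\min\{\Delta,z\}$.
\item If $\zeta\le n/(\log n)^4$, then $\lbH(A_z)\le(\frac12+o(1))\Delta$.
\item If $\zeta\le n/(\log n)^4$ and $\Delta\le\zeta/(4\Pi^3)$, then
$$\lbH(A_z)=\Big(\frac12+o(1)\Big)\Delta,\qquad\lbK(A_z)=\Big(\frac1{2e}+o(1)\Big)\Delta.$$
\end{enumerate}
The terms $o(1)$ are uniform in $z$ and in the outcome.
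\end{proposition}

Finally, we need a fact about the Gaussian model. Let $Y_k:=Z(g_k)$.

\begin{lemma}\label{lem:gauss}
We have $0<\E Y_0\le1/(192\pi)$, and there is $\sigma>0$ such that $L^{-1/2}\sum_{k=1}^L(Y_k-\E Y_0)$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{lemma}

We now deduce the theorems from these statements.

\begin{proof}[Proof of Theorem \ref{thm:cf}]
We work on the event that $\mathcal R$ holds for all four polynomials. Since $P_n$ has two roots in $(1/2,1)$, the first call performs a step with $s=0$. Its two children are $(1+X)^nP(1/(1+X))$, for $P=P_n$ and for $P=x^nP_n(1/x)$. The run on $P_n(-x)$ produces the other two polynomials in the same way.

Fix one of these four calls. It corresponds to the interval $(0,1)$, and it again performs a step with $s=0$. Its children correspond to $F_1$ and to $(1/2,1)$, and the second has polynomial $A_2$. In general, a step on $A_z$ has children $F_{z+s}$ and $A_{z+s+1}$. We call the sequence of calls on the polynomials $A_z$ the \emph{main chain}. All remaining calls concern subintervals of the $F_q$.

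{\it The calls off the main chain.} Corollary \ref{cor:exact} applies to every subinterval of every $F_q$. Hence such a call performs a step only if its interval contains two roots. By parts (b) and (c) of Proposition \ref{prop:roots}, the reciprocal of the length of every such interval is bounded by one random variable that is $O_\P(1)$. The maps $M$ have determinant $\pm1$, so an interval whose endpoints have denominators $p'$ and $q'$ has length $1/(p'q')$. Different calls have different intervals. It follows that there are $O_\P(1)$ steps off the main chain.

{\it The main chain.} If $z<\zeta_{N-1}$, then $A_z$ has two positive roots and a step is performed. If $z>\zeta_{N-1}$, then $1/z\le\Pi/n$, so Corollary \ref{cor:exact} applies to $(1-1/z,1)$ and the chain stops. For $1\le r\le N-1$, let $t_r$ be the number of steps with $\zeta_{r-1}\le z<\zeta_r$. We use the notation $\zeta,\Delta$ of Proposition \ref{prop:step}. Since $s<\Delta$, the first value of $z$ that is at least $\zeta_{r-1}$ is $\lceil\zeta_{r-1}\rceil$.

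At most one of these $t_r$ steps has $z<\zeta_{r-1}+1$, and at most one has $\Delta<1$. By (i), each of the others multiplies $z$ by at least $1+c$ if $\Delta\ge z$, and multiplies $\Delta$ by at most $1-c$ if $\Delta<z$. As $\zeta\le\Pi z$, only $O(\log\log n)$ steps have $\Delta$ outside the range
\begin{equation}\label{eq:range}
\log n\le\Delta\le\zeta/(4\Pi^3).
\end{equation}
For the same reason,
\begin{equation}\label{eq:crude}
t_r\ll\log\zeta_r+\log\log n.
\end{equation}

Suppose now that $\Pi^5\le\zeta\le n/(\log n)^4$. Then $r\ge2$, and by \eqref{R3} the first value of $\Delta$ is at least $\zeta/(2\Pi^3)$. By (ii), a step with $\Delta\ge\log n$ multiplies $\Delta$ by at least $1/3$. So the chain enters the range \eqref{eq:range} with $\Delta\ge\zeta/(12\Pi^3)$. Within that range, (iii) shows that each step multiplies $\Delta$ by $1-\gamma+o(1)$. Therefore
$$t_r=(1+o(1))\frac{\log\zeta_r}{\log\frac1{1-\gamma}}+O(\log\log n).$$
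By \eqref{eq:crude}, this also holds when $\zeta_r<\Pi^5$.

We sum over $r$, using \eqref{eq:crude} for $\zeta_r>n/(\log n)^4$. By Proposition \ref{prop:roots}(d),
$$\sum_{r=1}^{N-1}t_r=(1+o_\P(1))\frac{(\log n)^2}{4\pi\log\frac1{1-\gamma}}.$$
Adding the four contributions proves the theorem.

For the rounded rules in Remark \ref{rem:variants}, the same argument with (i) and (ii) alone gives the order $(\log n)^2$. For $s=0$, the main chain has $\zeta_{N-1}+O(1)$ steps, and Proposition \ref{prop:roots}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bis}]
A dyadic subinterval of $(0,1)$ either equals some $J_k:=(1-2^{-k},1)$, or lies in some $(1-2^{1-k},1-2^{-k})$. On $\mathcal R$, Corollary \ref{cor:exact} covers all intervals of the second kind, and also the $J_k$ with $2^{-k}\le n^{-3/4}$. The remaining $J_k$ contain at least two roots by \eqref{R2}. So for every dyadic interval $I$, we have $V(I)\ge2$ if and only if $I$ contains at least two roots. This proves the first claim.

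The number of $J_k$ that contain two roots is $\log_2\zeta_{N-1}+O(1)=L+O_\P(1)$. The intervals of the second kind contribute $\sum_{k\ge1}Z(f_k)$. Fix a large $k_0$. Outside an event of probability $O(2^{-ck_0})$, Proposition \ref{prop:coupling} gives $Z(f_k)=Y_k$ for all $k_0\le k\le L-k_0$. All other $k$ together contribute $O_\P(1)$, by Proposition \ref{prop:roots}(b). Since $k_0$ is arbitrary, the number of steps for $P$ is
$$L+\sum_{k=1}^LY_k+O_\P(1).$$
The four Gaussian sums are independent. The theorem follows from Lemma \ref{lem:gauss}, with $\kappa:=1+\E Y_0$.
\end{proof}

It remains to prove the auxiliary statements. Propositions \ref{prop:coupling} and \ref{prop:roots} are proved in Sections \ref{sec:coupling} and \ref{sec:roots}. Sections \ref{sec:polygon} and \ref{sec:step} contain the deterministic part of the argument, and Section \ref{sec:gauss} treats the Gaussian model.

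\section{Proof of Proposition \ref{prop:coupling}}\label{sec:coupling}

\subsection{Stability of the zeros}
Let $\Omega$ be the disk $|t-3/2|\le1$. If $f$ is a random function that is analytic near $\Omega$, then Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\Big\|\sup_{[1,2]}|f^{(r)}|\Big\|_p\ll\sup_{t\in\partial\Omega}\|f(t)\|_p\qquad(p\ge1,\ 0\le r\le2).
\end{equation}
In particular, $\sup_{[1,2]}|G''|$ has finite moments of all orders. We claim that
\begin{equation}\label{eq:transversal}
\P(m(G)\le\eta)\ll\eta^{1/4}\qquad(0<\eta<1).
\end{equation}
Indeed, suppose that $m(G)\le\eta$ and $\sup|G''|\le\eta^{-1/4}$. By Taylor's formula, $|G|\ll\eta^{3/4}$ at some point of a fixed $\sqrt\eta$-net of $[1,2]$. The net has $O(\eta^{-1/2})$ points, and $G(t)$ has a bounded density. Markov's inequality bounds the probability that $\sup|G''|>\eta^{-1/4}$.

\begin{lemma}\label{lem:stable}
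Let $g$ have the law of $G$. Let $f$ be a random $C^1$ function on $[1,2]$ with $\E\|f-g\|_{C^1}\le\ep^2$, where $\|f\|_{C^1}:=\sup|f|+\sup|f'|$. Then $f$ agrees with $g$ outside an event of probability $O(\ep^c)$.
\end{lemma}

\begin{proof}
We may assume that $\ep$ is small. Take the dyadic grid of $[1,2]$ whose mesh lies in $(\sqrt\ep/2,\sqrt\ep]$. Outside an event of probability $O(\ep^c)$, we have
$$\|f-g\|_{C^1}<\ep,\qquad m(g)\ge\ep^{1/4},\qquad\sup|g''|\le\ep^{-1/8},$$
and $|g|>\ep$ at all grid points. Then $f$ and $g$ have the same sign at all grid points, and $m(f)\ge m(g)/2$.

Consider one cell of the grid. If $|g|>\ep$ throughout the cell, then neither function vanishes there. Otherwise $|g'|\ge\ep^{1/4}-\ep-\ep^{3/8}>\ep$ on the whole cell, so both functions are strictly monotone there. In either case they have the same number of zeros in the cell, and this number is $0$ or $1$. Hence $N(f)=N(g)$ and $Z(f)=Z(g)$.
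\end{proof}

\subsection{The coupling}
Consider the coefficients $\xi_i$ and $\xi_{n-i}$ with $1\le i<n/2$. Splitting each group by the parity of $i$ gives four disjoint families of iid variables. Embed their partial sums in four independent Brownian motions $B_1,\dots,B_4$ by Skorokhod's theorem. The stopping times $\theta_j$ of each embedding have iid increments with mean $1$ and bounded variance. So for each of these motions $B$,
$$\E(B(\theta_j)-B(v))^2=\E|\theta_j-v|\ll\sqrt j+|j-v|.$$
The four processes $B_1(u/2)\pm B_2(u/2)$ and $B_3(u/2)\pm B_4(u/2)$ are independent standard Brownian motions. We attach them to the four polynomials \eqref{eq:four}.

Let $W$ be the motion attached to $P$, and let $U(u)$ be the sum of the coefficients of $P$ of index at most $u$. Then
$$\|U(u)-W(u)\|_2\ll(1+u)^{1/4}+un^{-1/2}\qquad(u\ge0).$$
For $u\le n/3$ this comes from the embedding, and for $u>n/3$ it follows from the trivial bound $O(\sqrt u)$. For $\Re y>0$, we have
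$$P(e^{-y})-G(y)=\int_0^\infty(U(u)-W(u))\,ye^{-yu}\,du.$$
Put $\delta:=2^{-k}$. We may assume that $k$ is large. For $t\in\Omega$, take $y=-\log(1-\delta t)=\delta t+O(\delta^2)$. Then $\delta\ll\Re y\le|y|\ll\delta$, and $\|G(y)-G(\delta t)\|_2\ll\delta^{1/2}$. It follows that
$$\|f_k(t)-g_k(t)\|_2\ll\delta^{1/4}+(n\delta)^{-1/2}.$$
By \eqref{eq:cauchy}, the same bound holds for $\E\|f_k-g_k\|_{C^1}$. Lemma \ref{lem:stable} completes the proof.\qed

\section{Proof of Proposition \ref{prop:roots}}\label{sec:roots}

Fix a large $k_0$. By Proposition \ref{prop:coupling}, outside an event of probability $O(2^{-ck_0})$,
\begin{equation}\label{eq:middle}
f_k\text{ agrees with }g_k\quad\text{for all }k_0\le k\le L-k_0.
\end{equation}
We use \eqref{eq:middle} freely, letting $k_0$ tend to infinity after $n$. We first treat the two ends of $[0,1]$ that it leaves uncovered.

\subsection{The two ends}
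We use the following result of Michelen and Yakir \cite[Theorem 1.3]{MY}. Let $\Phi$ be a power series with non-degenerate iid coefficients that have a finite logarithmic moment. Then the probability that $\Phi$ has a multiple zero in the open unit disk equals $\P(\Phi(0)=\Phi'(0)=0)$. In particular, almost surely on the event $\Phi(0)\ne0$, all zeros in the disk are simple.

We claim that
\begin{equation}\label{eq:bulk}
\Big(\min_{|x|\le1-2^{-k_0}}\big(|P(x)|+|P'(x)|\big)\Big)^{-1}=O_\P(1).
\end{equation}
By symmetry it suffices to take $P=P_n$. It is also enough to consider subsequences along which the laws of $\xi$ and $\xi_0$ converge. The limit law of $\xi$ is bounded and has variance $1$. Condition \eqref{A1} gives $\P(\xi\ne0)\ge K^{-2}$, so the law of $\xi_0$ is at most $K^2$ times that of $\xi$, and this persists in the limit. Condition \eqref{A2} and integrality give $\P(|\xi_0|\le\ep)\ll\ep$, so the limit of $\xi_0$ has no atom at $0$. Hence $P$ converges in law, locally uniformly in the disk, to a power series that almost surely has no multiple zero. This proves \eqref{eq:bulk}.

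Near $x=1$, put $f_*(t):=n^{-1/2}P(1-t/n)$. Its second moments are locally bounded in the complex plane. By Lindeberg's theorem and Montel's theorem, $f_*$ converges in law, locally uniformly, to $\int_0^1e^{-tu}\,dW(u)$. The limit is almost surely non-zero at $0$. By the argument for \eqref{eq:transversal}, it almost surely has no multiple real zero. So the reciprocals of $|f_*(0)|$ and of $\min_{[0,2^{k_0+2}]}(|f_*|+|f_*'|)$ are $O_\P(1)$. The derivatives of $f_*$ on this interval are also $O_\P(1)$.

These facts give $\zeta_N=O_\P(n)$. Together with \eqref{eq:bulk} and Rolle's theorem, they give (b). In particular, the two ends contain $O_\P(1)$ roots.

\subsection{Proof of \eqref{R1}, \eqref{R3} and (c)}
By \eqref{eq:transversal}, with high probability $m(g_k)\ge(\log n)^{-5}$ for all $k\le L$. Combining this with \eqref{eq:middle} and the estimates at the ends gives the first inequality in \eqref{R1}.

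For $t\in\Omega$ and $k\ge1$, we have $|1-2^{-k}t|\le1-2^{-k-1}$, and so $\|f_k(t)\|_2\ll1$. By \eqref{eq:cauchy}, $\|\sup_{[1,2]}|f_k''|\|_2\ll1$. A union bound over $k\le L$, together with the bound on $f_*''$, gives the second inequality.

By \eqref{R1} and Rolle's theorem, no other root in $[0,1]$ lies within $c\lambda(x)/\Pi^2$ of a root $x$. Since $\lambda(x)\ge1-x$, this implies \eqref{R3}.

Suppose that $F_q$ contains two roots, where $2^{k-1}\le q<2^k$. They give two zeros of $f_k$ at distance at most $2^{2-k}$, so $m(f_k)\le2^{2-k}\sup|f_k''|$. For $k\le L/2$, this has probability $O(2^{-ck})$, by Proposition \ref{prop:coupling}, \eqref{eq:transversal} and Markov's inequality. For $k>L/2$, it is excluded by \eqref{R3}. This proves (c).

\subsection{Proof of \eqref{R2} and (a)}
The stationary Gaussian sequence $\sqrt2\,g_k(1)$ has exponentially decaying correlations. So we can fix a spacing such that any $v$ of its terms, taken at that spacing, have a covariance matrix with spectrum in $[2/3,4/3]$. Their joint density is then at most $2^{v/2}$ times that of a vector of iid centered Gaussians of variance $4/3$. The probability that they all have the same sign is thus at most $2\cdot2^{-v/2}$.

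Consequently, $v$ consecutive terms $g_k(1)$ have the same sign with probability $O(e^{-cv})$. Under \eqref{eq:middle}, a sign change between $g_{k-1}(1)$ and $g_k(1)$ gives a root with $2^{k-1}<\zeta_r<2^k$. Taking two disjoint blocks of $v$ indices just below $L-k_0$ shows that $n/\zeta_{N-1}=O_\P(1)$, which completes (a). Now take $v=C\log\log n$ with $C$ large, and apply a union bound over the $O(L)$ blocks. Together with (a), this gives \eqref{R2} when $C_0$ is large enough.

\subsection{Proof of (d)}
The processes
\begin{equation}\label{eq:blocks}
\beta_j:=\big(2^{-j/2}(W(2^ju)-W(2^j))\big)_{1\le u\le2},\qquad j\in\Z,
\end{equation}
are iid, and $g_k$ is a fixed function of the shifted sequence $(\beta_{j+k})_{j\in\Z}$. So $(N(g_k))_k$ is stationary and ergodic. By the Kac--Rice formula \cite{AW}, the zeros of $G$ have intensity $1/(2\pi t)$, whence $\E N(g_k)=(\log2)/(2\pi)$. The ergodic theorem and summation by parts give
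$$\sum_{k=1}^LkN(g_k)=\Big(\frac{\log2}{4\pi}+o_\P(1)\Big)L^2.$$
Under \eqref{eq:middle}, for each $k$ in that range there are exactly $N(g_k)$ roots with $2^{k-1}<\zeta_r\le2^k$. The ends contain $O_\P(1)$ roots, and $\zeta_N=O_\P(n)$. This gives the last formula in (d). The other two statements follow from Markov's inequality.

\subsection{Proof of \eqref{R4}}
Here we return to the integer coefficients. Given $\xi_0$ and $\xi_n$, there are at most $2d_0d_n$ candidates for a rational root, where $d_0$ and $d_n$ are the numbers of positive divisors of $\xi_0$ and $\xi_n$. By \eqref{A2}, $\E d_0d_n\ll(\log2H)^2$.

Conditioning on all coefficients but $\xi_1$ shows that each candidate is a root with probability $O(1/H)$. This probability is also $O(n^{-1/2})$, by the Kolmogorov--Rogozin inequality \cite{Rog}, because \eqref{A1} bounds the atoms of $\xi$ by $1-1/(4K^2)$. So a rational root exists with probability
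$$O\big((\log2H)^2H^{-1/2}n^{-1/4}\big)=o(1).$$
This completes the proof of Proposition \ref{prop:roots}.\qed

\section{Proof of Proposition \ref{prop:polygon} and Corollary \ref{cor:exact}}\label{sec:polygon}

\subsection{The control polygon of a monomial}
Fix $0<j<n$, and write $x:=x_j$ and $\lambda:=\lambda(x)$. Let $y_1,\dots,y_n$ be a uniformly random ordering of a list with $n-j$ copies of $a$ and $j$ copies of $a+h$. The mean of this list is $x$. Expanding $(a(1-u)+(a+h)u)^i\,((1-u)+u)^{n-i}$ shows that the $j$th Bernstein coefficient of the $i$th monomial is
$$E_i:=\E\,y_1\cdots y_i\in[0,1].$$
In particular,
\begin{equation}\label{eq:bsize}
|b_j|\le K(n+1).
\end{equation}
Writing $x=\frac1n\sum y_i$ and using exchangeability, we obtain for $1\le p<n$
$$xE_p-E_{p+1}=\frac p{2n}\,\E\big[(y_1-y_2)^2y_3\cdots y_{p+1}\big].$$
The probability that $y_1\ne y_2$ is at most $2(n-j)/n\le2\lambda/h$. On this event, the remaining $n-2$ entries have mean at most $x+1/n$. Maclaurin's inequality then bounds the conditional expectation of $y_3\cdots y_{p+1}$ by $(x+1/n)^{p-1}$. Therefore
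$$0\le xE_p-E_{p+1}\le\frac{ph\lambda}n\Big(x+\frac1n\Big)^{p-1}.$$
Telescoping gives, for $i\le n$,
\begin{equation}\label{eq:monomial}
0\le x^i-E_i=\sum_{p=1}^{i-1}x^{i-1-p}(xE_p-E_{p+1})\ll\frac{h\lambda}n\,i^2e^{-i\lambda}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:polygon}}
Summing \eqref{eq:monomial} against the bounded coefficients of $P$ gives
$$|b_j-P(x_j)|\ll\frac hn\lambda(x_j)^{-2}.$$
The slope of $\ell$ on $(x_j,x_{j+1})$ is $n(b_{j+1}-b_j)/h$. This is the $j$th Bernstein coefficient of $P'$ in degree $n-1$. By \eqref{eq:monomial} in that degree, it differs by $O(\frac hn\lambda(x_j)^{-3})$ from the value of $P'$ at $a+hj/(n-1)$, a point of $[x_j,x_{j+1}]$.

On $[x_j,x_{j+1}]$, the function $\lambda$ varies by a factor of at most $2$. Moreover, $|P'|\ll\lambda^{-2}$ and $|P''|\ll\lambda^{-3}$. The mean value theorem now yields
$$|\ell^{(r)}-P^{(r)}|\ll\frac hn\lambda^{-2-r}\qquad(r=0,1).$$
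This implies the proposition, because $\lambda\ge1/n$.\qed

\subsection{Proof of Corollary \ref{cor:exact}}
Put $e_r(x):=n^{-1/5}\lambda(x)^{-1/2-r}$. By Proposition \ref{prop:polygon}, $|\ell^{(r)}-P^{(r)}|<e_r$ on $I$. So all zeros of $P$ and of $\ell$ lie in the set $S:=\{x\in\bar I:|P(x)|\le e_0(x)\}$.

On $S$ we have $|P'|>e_1$, by \eqref{R1}. Hence $P$ and $\ell$ are both strictly monotone on each component of $S$. An endpoint of a component is either an endpoint of $I$, where $\ell=P$, or a point where $|P|=e_0$, where $\ell$ and $P$ have the same sign. Thus $P$ and $\ell$ have the same number of zeros in $I$, and all of these zeros are sign changes. The number of sign changes of $\ell$ is $V(I)$.\qed

\section{Proof of Proposition \ref{prop:step}}\label{sec:step}

\subsection{The coefficients of $A_z$}
Let $h:=1/z$ and $a:=1-h$. Let $b_j$ and $\ell$ refer to the interval $(a,1)$. The substitution $u=X/(z+X)$ gives
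$$A_z(X)=\sum_{j=0}^n\binom njz^{n-j}b_jX^j.$$
We may assume that $b_0=P(a)>0$. For $i<j$ with $b_i>0>b_j$, the ratios in \eqref{eq:bounds} are
$$R_{ij}:=z\left(\frac{\binom ni}{\binom nj}\right)^{\frac1{j-i}}\left(\frac{b_i}{|b_j|}\right)^{\frac1{j-i}}.$$
We will use the elementary inequalities
\begin{equation}\label{eq:binom}
\frac in\le\left(\frac{\binom ni}{\binom nj}\right)^{\frac1{j-i}}\le\frac j{n-j+1},
\qquad
\frac j{en}\le\binom nj^{-1/j}\le\frac{(j!)^{1/j}}{n-j+1}.
\end{equation}

The first root of $P$ to the right of $a$ is $x_*:=1-1/\zeta$. Its position among the nodes is the real number
$$j_*:=\frac{n(x_*-a)}h=\frac{n\Delta}\zeta.$$
By \eqref{R2}, $\zeta\le\Pi z$ and $\zeta\le\Pi n$. Hence
\begin{equation}\label{eq:jstar}
\frac{zj_*}{n-j_*}=\Delta,\qquad j_*\ge\frac1\Pi,\qquad w:=\frac{n-j_*}{\Pi^3}\ge\frac n{\Pi^4}.
\end{equation}

By \eqref{R1}, $|P'(x_*)|\ge\lambda(x_*)^{-3/2}/\Pi$, and
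$$P'(x)=(1+O(1/\Pi))P'(x_*)\qquad\text{for }|x-x_*|\le(1-x_*)/\Pi^3.$$
For $a\le x\le x_*+(1-x_*)/\Pi^3$, we have $\lambda(x)\ge\lambda(x_*)/2\ge h/(2\Pi)$. So Proposition \ref{prop:polygon} gives $|\ell'-P'|\le n^{-1/3}|P'(x_*)|$ on this interval. We integrate this bound starting from $a$, where $\ell=P$. With $\mu:=|P'(x_*)|h/n\ge n^{-3}$, the result is
\begin{equation}\label{eq:linear}
b_j=\mu\Big((j_*-j)\big(1+O(1/\Pi)\big)+O(n^{-1/3}j)\Big)\qquad\text{for }j\ge0,\ |j-j_*|\le w.
\end{equation}

\subsection{Proof of (ii)}
Here $j_*\ge(\log n)^4$. Put
$$v:=\frac{\min\{j_*,w\}}{\log n}\ge(\log n)^3,\qquad j_+:=\lceil j_*+v\rceil.$$
Then $n^{-1/3}j_*=o(v)$. By \eqref{eq:linear}, $b_{j_+}\le-\mu v/2$, and $b_i<0$ for $j_*+v/2\le i\le j_+$. So every $i<j_+$ with $b_i>0$ satisfies $j_+-i\ge v/2$. By \eqref{eq:bsize}, it also satisfies
$$(b_i/|b_{j_+}|)^{1/(j_+-i)}\le n^{O(1/v)}=1+o(1).$$
Since $v=o(j_*)$ and $v=o(n-j_*)$, we obtain from \eqref{eq:binom} and \eqref{eq:jstar} that
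$$R_{ij_+}\le(1+o(1))\frac{zj_+}{n-j_++1}=(1+o(1))\Delta.$$
This proves (ii).

\subsection{Proof of (iii)}
Now $j_*\le n/(4\Pi^3)\le w/2$. So $v=j_*/\log n$, and \eqref{eq:linear} applies to all $0\le j\le j_*+w$. Also, $zj_*/n=(1+o(1))\Delta$.

Put $i:=\lfloor j_*-v\rfloor$. By \eqref{eq:linear}, both $b_0$ and $b_i$ are at least $\mu v/2$, and $b_j<0$ implies $j\ge j_*-v/2$. For every $j$ with $b_j<0$, the bounds \eqref{eq:bsize} and \eqref{eq:binom} give
$$R_{ij}\ge\frac{zi}n\,n^{-O(1/v)}\ge(1-o(1))\Delta,\qquad R_{0j}\ge\frac{zj}{en}\,n^{-O(1/j)}\ge(1-o(1))\frac\Delta e.$$
The matching upper bound for $\lbH$ is (ii). For $\lbK$, Stirling's formula and \eqref{eq:binom} give $R_{0j_+}\le(1+o(1))\Delta/e$.

\subsection{Proof of (i)}
We have $zj_*/n=z\Delta/(z+\Delta)\ge\min\{\Delta,z\}/2$. By \eqref{eq:binom}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
j\,(b_0/|b_j|)^{1/j}\gg j_*\qquad\text{whenever }b_j<0.
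\end{equation}

{\bf Case 1: $j_*\le w/2$.} By \eqref{eq:linear} and \eqref{eq:jstar}, $b_0\ge\mu j_*/2\ge n^{-4}$. Moreover, $b_j<0$ implies $j\ge j_*/2$. If such a $j$ is at most $w$, then $|b_j|\ll\mu j$, and the left side of \eqref{eq:goal} is
$$\gg j(j_*/j)^{1/j}\ge\min\{j,j_*\}\ge j_*/2.$$
If $j>w$, then $(b_0/|b_j|)^{1/j}\ge n^{-O(1/w)}\ge1/2$, and \eqref{eq:goal} holds again.

{\bf Case 2: $j_*>w/2$.} Let $I':=[a,(a+x_*)/2]$. On $I'$ we have $h/2\le\lambda\le\Pi h$.

We first record a consequence of \eqref{R1}. Suppose that $x\in I'$ and $|P(x)|\le n^{-1/3}\lambda(x)^{-1/2}$. Let $I_x\subset[0,1]$ be the interval of radius $n^{-1/4}\lambda(x)$ around $x$. Then $|P'|\ge\lambda(x)^{-3/2}/(3\Pi)$ on $I_x$. Consequently, $P$ has a root in $I_x$, at distance at most $3\Pi\lambda(x)^{3/2}|P(x)|$ from $x$.

Since $\zeta_{r-1}+1\le z\le\zeta-1$, every real root of $P$ is at distance at least $n^{-3}$ from $a$. Taking $x=a$ above, we conclude that $b_0\ge n^{-4}$.

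Next we show that $\ell$ has no zero in $I'$. Suppose that $\ell(x)=0$ for some $x\in I'$. By Proposition \ref{prop:polygon}, $|P(x)|\le n^{-1/3}\lambda(x)^{-1/2}$. So $P$ has a root in $I_x$. By the same proposition, $\ell'$ and $P'$ have the same constant sign on $I_x\cap(a,1)$. Since $x_*-x\ge hw/(4n)\ge h/(4\Pi^4)$, the interval $I_x$ lies to the left of $x_*$. The root must therefore be to the left of $a$, and so $a\in I_x$. As $P(a)>0$, both $P$ and $\ell$ increase on $[a,x]$. This contradicts $\ell(a)>0=\ell(x)$.

Hence $b_j<0$ implies $j\ge j_*/2\ge w/4$. Then $(b_0/|b_j|)^{1/j}\ge1/2$, and \eqref{eq:goal} follows. This completes the proof of Proposition \ref{prop:step}.\qed

\section{Proof of Lemma \ref{lem:gauss}}\label{sec:gauss}

\subsection{The mean}
The vector $(G(1),G(3/2),G(2))$ is non-degenerate. So its signs alternate with positive probability, and $\E Y_0>0$.

For the upper bound, we use a factorization familiar from \cite{PV,MS}. With $\phi_s(t):=(t-s)/(t+s)$, we have
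$$\frac1{t+t'}-\frac{2s}{(t+s)(t'+s)}=\frac{\phi_s(t)\phi_s(t')}{t+t'}.$$
Thus $G$ conditioned on $G(s)=0$ has the law of $\phi_sG$. Conditioned on $G(s)=G(t)=0$, it has the law of $\phi_s\phi_tG$. Put $\theta:=|\phi_s(t)|\le\frac12|\log(t/s)|$. The density of $(G(s),G(t))$ at the origin is $\sqrt{st}/(\pi\theta)$. By the Kac--Rice formula \cite{AW}, the two-point intensity of the zeros is
$$\frac{\sqrt{st}}{\pi\theta}\cdot\frac{\theta^2}{4st}\,\E|G(s)G(t)|\le\frac\theta{8\pi st}\le\frac{|\log(t/s)|}{16\pi st}.$$
Integrating and applying H\"older's inequality, we get for every interval $I\subset(1,2)$
$$\P(G\text{ has at least two zeros in }I)\le\frac1{96\pi}\Big(\int_I\frac{dt}t\Big)^3\le\frac{|I|^2}{96\pi}\int_I\frac{dt}{t^3}.$$
Summing over the dyadic intervals gives
$$\E Y_0\le\frac1{96\pi}\cdot\frac38\sum_{j\ge0}4^{-j}=\frac1{192\pi}.$$

\subsection{The central limit theorem}
If an interval $I\subset(1,2)$ contains two zeros of $G$, then $m(G)\le|I|\sup|G''|$. Hence
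$$Y_0\le N(G)\Big(1+\log_2^+\frac{\sup_{[1,2]}|G''|}{m(G)}\Big).$$
Jensen's formula gives $N(G)\ll\log(\sup_\Omega|G|/|G(3/2)|)$. With \eqref{eq:transversal}, it follows that $Y_0$ has finite moments of all orders.

Let $\mathcal F_v$ be generated by the blocks $\beta_j$ in \eqref{eq:blocks} with $|j|\le v$. Resample all other blocks independently, and call the resulting function $\widetilde G$. This changes the increments of $W$ only outside $[2^{-v},2^{v+1}]$. So $\E\|G-\widetilde G\|_{C^1}\ll2^{-v/2}$, by \eqref{eq:cauchy}. Lemma \ref{lem:stable} and H\"older's inequality yield
\begin{equation}\label{eq:local}
\|Y_0-\E(Y_0\mid\mathcal F_v)\|_2\le\|Z(G)-Z(\widetilde G)\|_2\ll2^{-cv}.
\end{equation}
In particular, $\operatorname{Cov}(Y_0,Y_k)\ll2^{-c|k|}$.

We now apply Ibragimov's theorem \cite[Theorem 18.6.1]{IL}. It states that a square-integrable stationary function of an iid sequence satisfies the central limit theorem, with variance $\sigma^2=\sum_{k\in\Z}\operatorname{Cov}(Y_0,Y_k)$, whenever the left side of \eqref{eq:local} is summable in $v$ and $\sigma>0$.

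It remains to rule out $\sigma=0$. In that case, the exponential decay of the covariances shows that $\Var(Y_1+\dots+Y_L)$ stays bounded. Then $Y_0-\E Y_0=\psi\circ\mathsf S-\psi$ for some real $\psi\in L^2$, where $\mathsf S$ is the shift on the sequence $(\beta_j)$; see \cite[Theorem 18.2.2]{IL}. Since $Y_0$ is an integer, $e^{2\pi i\psi}$ is an eigenfunction of $\mathsf S$ with eigenvalue $e^{-2\pi i\E Y_0}$. This eigenvalue is not $1$, because $0<\E Y_0<1$. But the shift on an iid sequence is mixing, so it has no such eigenvalue. Hence $\sigma>0$.\qed

\end{document}
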